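\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\qu}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\mmse}{mmse}

\begin{document}
\title{Universal Polarization of the R\'enyi Information Dimension\\ for Arbitrary Memoryless Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haghighatshoar and Abbe proved that the Hadamard transform polarizes the R\'enyi information dimension (RID) of an i.i.d.\ source with no singular continuous part. We treat arbitrary sources. We give one explicit order of the rows of the $N\times N$ Hadamard matrix that works for every source having an RID $d$. As $N$ and then the resolution tend to infinity, the normalized conditional entropies of the quantized outputs tend to $1$ on almost all of the first $dN$ rows and to $0$ on almost all of the others. For a class containing all nonsingular and all self-similar distributions, the two limits can be taken in any manner. Examples show that this last statement needs both a restriction on the source and a change of the row order. The proof rests on an exact formula for the mutual information carried by randomly chosen Hadamard rows in Gaussian noise, which confirms the replica prediction at every signal-to-noise ratio. We also obtain the limiting minimum mean-square error of Compressed Sensing with such rows, and show that its phase transition is at the RID.
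\end{abstract}

\section{Introduction}
For a real random variable $X$ and a positive integer $q$, write $\qu{X}{q}=\lfloor qX\rfloor/q$. The \emph{R\'enyi Information Dimension} (RID) of $X$ is
\[
d(X)=\lim_{q\to\infty}\frac{H(\qu{X}{q})}{\log q}
\]
when the limit exists \cite{renyi}, and the lower RID $\underline d(X)$ is the corresponding $\liminf$. Throughout, we assume $H(\lfloor X\rfloor)<\infty$. This is exactly the condition for the RID to be finite, and it places the RID in $[0,1]$. A distribution is \emph{nonsingular} if it is a mixture of a discrete and an absolutely continuous one. For such sources, the RID is the least rate of linear measurements that permits lossless recovery \cite{WV}. Spatially coupled Gaussian matrices permit recovery in mean square at rates above the RID, for singular sources as well \cite{DJM}.

Haghighatshoar and Abbe \cite[Theorem 4]{HA} showed that the Hadamard transform polarizes the RID of a nonsingular i.i.d.\ source, with the pattern of a binary erasure channel. Yuan et al.\ \cite{yuan} strengthened this to a polarization of error probabilities and obtained a successive cancellation decoder. Their sources are nonsingular, with finite variance, finitely many atoms, and a continuous part of finite Fisher information. Ma et al.\ \cite{ma} proved that the conditional output distributions become Gaussian for continuous inputs. Sriramu et al.\ \cite{sriramu} treated sources of finite differential entropy on compact groups. None of these results covers a singular source such as the Cantor distribution.

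In this paper, we prove a polarization theorem for every source that has an RID. The transform is still the Hadamard matrix, but its rows are read in a new order. The order is explicit and does not depend on the source, and the limiting pattern is a single step at position $d(X)N$.

The main tool is an exact formula for the information in a random set of noisy Hadamard rows. For Haar-distributed matrices, this formula was predicted by the replica method \cite{TUK,TCVS}, and Tulino et al.\ \cite{TCVS} conjectured that it also holds for the Fourier matrix. The analogous prediction for Gaussian matrices is a theorem \cite{RP,barbier}. Li et al.\ \cite{LFSW} proved it for rotationally invariant matrices under a high-temperature condition and left open its extension to structured matrices. Such an extension is known for convex regularized least squares \cite{DSL}. To our knowledge, the formula for Hadamard matrices is new except for conditionally Gaussian sources, where it reduces to a spectral computation.

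\subsection{Notation}
Logarithms are natural, $h$ is differential entropy, and $D(R\|u)=R\log\frac Ru+(1-R)\log\frac{1-R}{1-u}$. We often use
\begin{equation}\label{eq:D}
D(R\|u)\ge R\log(1/u)-\log2 .
\end{equation}
We write $\mmse(U|V)=\E\|U-\E[U|V]\|^2$. The letter $G$ denotes independent standard Gaussian noise of the appropriate dimension. Vectors are quantized coordinatewise. For $N=2^n$, the orthogonal Hadamard matrix $\bH_N$ has entries $N^{-1/2}(-1)^{i\cdot j}$, with $i,j\in\mathbb F_2^n$. Its submatrix with rows in $S$ is $\bH_N[S]$. A \emph{$\rho$-random} subset contains each element independently with probability $\rho$.

\subsection{Reminder on Four Classical Results}
\begin{enumerate}
\item \emph{I-MMSE relation} \cite{GSV}. If $\E\|U\|^2<\infty$, then $b\mapsto I(U;\sqrt bU+G|V)$ is concave, with derivative $\frac12\mmse(U|\sqrt bU+G,V)$.
\item \emph{Entropy power inequality} \cite{DCT}. Independent random vectors $A,A'$ with finite entropies and second moments satisfy $h((A+A')/\sqrt2)\ge\frac12h(A)+\frac12h(A')$.
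\item \emph{Kac--Bernstein theorem} \cite[Section III.4]{feller}. If $Z,Z'$ are independent and $Z+Z',Z-Z'$ are independent, then $Z$ and $Z'$ are Gaussian with the same variance.
\item \emph{Sharp thresholds} \cite{FK}. Let an increasing family of subsets of an $m$-element set be invariant under a transitive permutation group, and let $\pi(\rho)$ be the probability that a $\rho$-random subset belongs to it. For $0<\epsilon<\frac12$, the set $\{\rho:\epsilon<\pi(\rho)<1-\epsilon\}$ has length at most $C\log(1/2\epsilon)/\log m$, where $C$ is an absolute constant.
\end{enumerate}

\section{R\'enyi Information Dimension}
A \emph{source} is a pair $(X,W)$, where $W$ is side information in a standard Borel space. When we speak of a source $X$ alone, $W$ is constant. Put
\[
I_X(b)=I(X;\sqrt bX+G\,|\,W).
\]
The following comparison of quantization with Gaussian noise is well known. We need its constant to be universal.

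\begin{lemma}\label{lem:quant}
There is an absolute constant $C_0$ such that, for every random vector $U\in\mathbb R^m$ and all $V$ and $q$, the quantities $H(\qu Uq|V)$ and $I(U;qU+G|V)$ differ by at most $C_0m$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:rid}.
\end{proof}

If $d(X)=d$, it follows that $I_X(b)/\log b\to d/2$. Hence, as $b\to\infty$,
\begin{equation}\label{eq:Iasym}
I_X(r)=\tfrac d2\log(1+r)+o(\log b)\qquad\text{uniformly for }0\le r\le b .
\end{equation}

The RID is an average over scales. In the next definition we ask that it also be visible in every long window of fine scales. The notion is close to Hochman's uniform entropy dimension \cite{hochman}.

\begin{definition}
Let $\Gamma(t,j)=H(\qu X{2^{t+j}}|\qu X{2^t})$. The source $X$ is \emph{scale-regular} if $d(X)$ exists and
\[
\liminf_{t\to\infty}\Gamma(t,j)\ge j\,d(X)\log2-o(j)\qquad(j\to\infty).
\]
\end{definition}

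A distribution is \emph{self-similar} if it is the law of $\sum_{k\ge1}r_1\cdots r_{k-1}a_k$, where the pairs $(r_k,a_k)$ are i.i.d., take finitely many values, and satisfy $0<|r_k|<1$. No separation condition is imposed.

\begin{proposition}\label{prop:regular}
The following are scale-regular: nonsingular distributions, self-similar distributions, distributions on $[0,1]$ whose digits in some integer base form a stationary process, and finite mixtures of these.
\end{proposition}
\begin{proof}
See Appendix \ref{app:rid}.
\end{proof}

\section{Summary of the Results}
Let $\bX$ consist of $N$ independent copies of a source $X$ with RID $d$. List the coordinates of $\bH_N\bX$ as $Y_1,\dots,Y_N$ in the \emph{address order} of Definition \ref{def:order}, and set
\begin{equation}\label{eq:Delta}
d_{N,q}(i)=\frac{H(\qu{Y_i}q\,|\,\qu{Y_1^{i-1}}q)}{\log q},\qquad
\Delta(N,q)=\frac1N\sum_{i=1}^N\big|d_{N,q}(i)-\mathbf 1\{i\le dN\}\big| .
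\end{equation}
For a nonsingular source, $d_{N,q}(i)$ tends to the conditional RID $d(Y_i|Y_1^{i-1})$ as $q\to\infty$, by the chain rule of \cite{HA}.

Our main result, Theorem \ref{thm:main}, says that $\Delta(N,q)\to0$ for every source when $N\to\infty$ first. For scale-regular sources, $N$ and $q$ may tend to infinity in any manner. This includes the regime of \cite{HA}, where $q\to\infty$ first, and extends polarization in that regime to a strictly larger class of sources. Proposition \ref{prop:sharp} shows that nonsingularity cannot simply be deleted from the theorem of \cite{HA}.

The proof in \cite{HA} uses the recursion $\delta\mapsto(2\delta-\delta^2,\delta^2)$, which fails for singular sources. We use a different property of $\bH_2$. Suppose that two noisy measurements $Z,Z'$ of independent blocks are kept together with probability $R$ and are otherwise discarded. Keeping each of $(Z\pm Z')/\sqrt2$ independently with probability $R$ can only increase the information. The gain is proportional to a conditional mutual information between $Z+Z'$ and $Z-Z'$. Since the information per sample is bounded, the gain vanishes after many doublings, and this forces a new row to be conditionally Gaussian. From this we derive the exact formula of Theorem \ref{thm:formula}. The entropy power inequality then shows that the address order does asymptotically at least as well as a random choice of rows.

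\section{Information at Finite Resolution}
\subsection{The Information of a Set of Rows}
Let $(\bX,\bW)$ consist of $N=2^n$ independent copies of $(X,W)$. For a matrix $\sA$ with $N$ columns and orthonormal rows, define
\[
f(\sA,b)=I(\bX;\sqrt b\,\sA\bX+G\,|\,\bW).
\]
Then $f(\sA,b)\le NI_X(b)$, with equality when $\sA$ is square. We write $Y=\bH_N\bX$, $Z=\sqrt bY+G$ and $f(S)=f(\bH_N[S],b)$. If $X$ has variance $\sigma^2<\infty$ and $i\notin S$, then
\begin{equation}\label{eq:incr}
f(S\cup\{i\})-f(S)=h(Z_i|Z_S,\bW)-h(G)\in[0,M],\qquad M=\tfrac12\log(1+b\sigma^2).
\end{equation}
This increment is nonincreasing in $S$, so $f$ is submodular.

\begin{lemma}\label{lem:approx}
\begin{itemize}
\item (truncation) For every source $(X,W)$ and $\epsilon>0$, there is a bounded $X'$ such that replacing $X$ by $X'$ changes $f(\sA,b)$ by at most $\epsilon N$, for all $N$, $\sA$ and $b$.
\item (continuity) Square-integrable random vectors $U,U'$ on a common probability space satisfy
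\[
\Big|\sqrt{I(U;U+G)}-\sqrt{I(U';U'+G)}\Big|\le\sqrt{\tfrac12\E\|U-U'\|^2}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix \ref{app:approx}.
\end{proof}

\subsection{An Exact Formula for Random Rows}
Let $S$ be an $R$-random subset of $\mathbb F_2^n$, and put $F_n(R,b)=\frac1N\E f(S)$. By \eqref{eq:incr} and truncation, $F_n$ is concave in $R$.

\begin{theorem}\label{thm:formula}
For every source $(X,W)$, every $R\in(0,1)$ and every $b>0$, the sequence $F_n(R,b)$ is nondecreasing in $n$ and converges to
\begin{equation}\label{eq:Phi}
\Phi(R,b)=\min_{0<u<1}\Big\{I_X(ub)+\tfrac12D(R\|u)\Big\}.
\end{equation}
For fixed $R$ and $b$, the convergence is uniform over all sources with $X\in[0,1]$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:formula}.
\end{proof}

Formula \eqref{eq:Phi} is the real-valued form of the replica prediction \cite[Claim 1]{TCVS} for a randomly sampled Haar matrix.

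\begin{example}
Let $X$ be standard Gaussian with probability $\delta$ and zero otherwise, and let $W$ reveal which case occurs. Then $2\Phi(R,b)=\min_u\{\delta\log(1+ub)+D(R\|u)\}$. This agrees with the expression obtained from free probability in \cite{TCVS}. As $b\to\infty$, the ratio $2\Phi(R,b)/\log b$ tends to $\min(R,\delta)$.
\end{example}

\section{Polarization of the RID}
\subsection{Basic Definitions and Results}
Our order is based on the address function of Boolean complexity theory.

\begin{definition}\label{def:order}
For $n\ge3$, let $k$ be the largest integer with $k(2^k+1)\le n$, and let $K=2^k$. Cut a row index $i\in\mathbb F_2^n$ into $K+1$ words of $k$ bits and a remainder:
\[
i=(a,w_0,w_1,\dots,w_{K-1},\text{remainder}).
\]
Read each word as an integer in $\{0,\dots,K-1\}$. The \emph{address order} lists the rows by nondecreasing value of $w_a$, with ties broken lexicographically. We write $\sA_{N,R}$ for the matrix formed by the first $\lfloor RN\rfloor$ rows of $\bH_N$ in this order.
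\end{definition}

Note that $k\to\infty$ with $n$. The next lemma is a conditional vector form of a special case of the Zamir--Feder inequality \cite{ZF}.

\begin{lemma}\label{lem:ZF}
Let $L$ be a power of two and let $(A_x,B_x)$, $0\le x<L$, be independent copies of $(A,B)$. Assume that $A$ is a square-integrable vector and that $h(A|B)$ is finite. Put $\widehat A_w=\sum_x(\bH_L)_{w,x}A_x$. Then, for $0\le t\le L$,
\[
h(\widehat A_0,\dots,\widehat A_{t-1}\,|\,B_0,\dots,B_{L-1})\ge t\,h(A|B).
\]
\end{lemma}
\begin{proof}
We use induction on $L$, the case $L=1$ being trivial. Pair the copies whose indices differ in the leading bit. For one pair, put $A^\pm=(A\pm A')/\sqrt2$ and
\[
h_0=h(A|B),\qquad h_+=h(A^+|B,B'),\qquad h_-=h(A^-|A^+,B,B').
\]
The chain rule gives $h_++h_-=2h_0$, and the entropy power inequality gives $h_+\ge h_0$.

The first half of the vectors $\widehat A_w$ is the $\bH_{L/2}$ transform of the copies of $A^+$. The second half is the same transform of the copies of $A^-$. For $t\le L/2$, induction gives the lower bound $th_+\ge th_0$. For $t>L/2$, apply induction to $A^-$ with side information $(A^+,B,B')$. This gives the lower bound
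\[
\tfrac L2h_++(t-\tfrac L2)h_-=(L-t)h_++(2t-L)h_0\ge th_0. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:address}
For every source $(X,W)$, $R\in(0,1)$ and $b>0$,
\[
\frac1Nf(\sA_{N,R},b)\ge\Big(1-\frac1{RK}\Big)F_k(R,b)=\Phi(R,b)-o(1)\qquad(N\to\infty).
\]
For fixed $R$ and $b$, the term $o(1)$ is uniform over sources with $X\in[0,1]$.
\end{proposition}
\begin{proof}
The asymptotic statements follow from Theorem \ref{thm:formula}. For the inequality, we may assume by truncation that $X$ is bounded. Let $t=\lfloor RK\rfloor$. For $0\le s\le K$ and $J\subseteq\{s,\dots,K-1\}$, define
\[
S_s(J)=\{i:\ a<s\text{ and }w_a<t\}\cup\{i:\ a\in J\}.
\]
Let $\phi_s=\E f(S_s(J))$, where $J$ is a $(t/K)$-random subset of $\{s,\dots,K-1\}$.

Up to an orthogonal transformation, the rows in $S_0(J)$ apply $\bH_K[J]$ to $N/K$ disjoint blocks of $\bX$. Hence $\phi_0=NF_k(t/K,b)$. At the other end, $S_K(\emptyset)$ consists of the first $tN/K$ rows in the address order, so $\phi_K\le f(\sA_{N,R},b)$.

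We claim that $\phi_{s+1}\ge\phi_s$. Fix $J\subseteq\{s+1,\dots,K-1\}$ and write $i=(i',w_s)$. Membership in $S_s(J)$ and in $\{i:a=s\}$ depends only on $i'$. Call the corresponding sets of indices $S'$ and $Q'$. By the tensor structure of $\bH_N$ and the rotational invariance of the noise,
\[
Z_{(i',w)}=\sum_x(\bH_K)_{w,x}Z^{(x)}_{i'},
\]
where $(Z^{(x)},\bW^{(x)})$ are the noisy transforms and side information of $K$ independent blocks of length $N/K$. Apply Lemma \ref{lem:ZF} with $A_x=Z^{(x)}_{Q'}$ and $B_x=(Z^{(x)}_{S'},\bW^{(x)})$. Knowing all the $B_x$ is equivalent to knowing $(Z_{S_s(J)},\bW)$. Therefore
\[
f(S_{s+1}(J))-f(S_s(J))\ge t\big[h(A|B)-\tfrac{|Q'|}2\log2\pi e\big]
=\frac tK\big[f(S_s(J\cup\{s\}))-f(S_s(J))\big].
\]
Averaging over $J$ proves the claim.

Finally, $F_k$ is concave in $R$ and vanishes at $R=0$. So $F_k(t/K,b)\ge\frac t{RK}F_k(R,b)$, and $t\ge RK-1$.
\end{proof}

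\subsection{RID Polarization}
\begin{theorem}[Universal RID Polarization]\label{thm:main}
Let $X$ be any source with RID $d$, and define $\Delta(N,q)$ by \eqref{eq:Delta} with the rows in the address order.
\begin{enumerate}
\item[(a)] We have $\displaystyle\lim_{q\to\infty}\limsup_{N\to\infty}\Delta(N,q)=0$.
\item[(b)] If $X$ is scale-regular, then $\Delta(N,q)\to0$ as $\min(N,q)\to\infty$. In particular, $\displaystyle\lim_{N\to\infty}\limsup_{q\to\infty}\Delta(N,q)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $m=\lfloor dN\rfloor$, $\sA=\sA_{N,d}$ and $d_i=d_{N,q}(i)$. We first reduce both parts to a lower bound on $f(\sA,q^2)$. For any set $T$ of rows, the chain rule and Lemma \ref{lem:quant} give
\[
\sum_{i\in T}d_i\log q\le H(\qu{Y_T}q)\le|T|\log q+H(\qu{Y_T}1)\le|T|\log q+N(I_X(1)+C_0).
\]
Taking $T=\{i:d_i>1\}$ shows that $\sum_i(d_i-1)_+=O(N/\log q)$. Also,
\[
N\Delta(N,q)=m+\sum_{i\le N}d_i-2\sum_{i\le m}d_i+2\sum_{i\le m}(d_i-1)_+ .
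\]
By Lemma \ref{lem:quant}, the first two sums are $NI_X(q^2)/\log q$ and $f(\sA,q^2)/\log q$, up to errors $O(N/\log q)$. Thus
\begin{equation}\label{eq:reduce}
\Delta(N,q)\le2\Big(d-\frac{f(\sA,q^2)}{N\log q}\Big)+o(1)\qquad(q\to\infty),
\end{equation}
uniformly in $N$. This settles the cases $d=0$ and $d=1$, where $f(\sA,q^2)$ equals $0$ and $NI_X(q^2)$ respectively. Assume from now on that $0<d<1$.

(a) By \eqref{eq:D} and \eqref{eq:Iasym},
\[
\Phi(d,b)\ge\inf_{0<u<1}\frac d2\log\frac{1+ub}u-o(\log b)\ge\frac d2\log b-o(\log b).
\]
Now apply Proposition \ref{prop:address} with $b=q^2$, and use \eqref{eq:reduce}.

(b) We add up the information over windows of scales, as in the method of local entropy averages \cite{HS}. Consider the sources
\[
(X^{[t]},W^{[t]})=\big(2^tX-\lfloor2^tX\rfloor,\ \lfloor2^tX\rfloor\big),
\]
and write $I^{[t]},f^{[t]},\Phi^{[t]}$ for their functions $I_X,f,\Phi$.

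Fix $\epsilon>0$ and an integer $\ell\ge1$. Below, $C$ denotes constants that depend only on $X$ and $\epsilon$. By scale-regularity, there is $t_0$ such that $\Gamma(t,j)\ge j(d\log2-\epsilon)-C$ for all $t\ge t_0$ and $0\le j\le\ell$. Lemma \ref{lem:quant} gives $I^{[t]}(4^j)\ge\Gamma(t,j)-C_0$. Since $I^{[t]}$ is nonnegative and nondecreasing,
\[
I^{[t]}(r)\ge\tfrac d2\log r-\epsilon\ell-C\qquad(0<r\le4^\ell,\ t\ge t_0).
\]
By \eqref{eq:D}, it follows that $\Phi^{[t]}(d,4^\ell)\ge\ell(d\log2-\epsilon)-C$. All the $X^{[t]}$ lie in $[0,1]$. The uniformity in Proposition \ref{prop:address} therefore provides $N_0$, independent of $t$, such that
\begin{equation}\label{eq:window}
f^{[t]}(\sA,4^\ell)\ge N\big[\ell(d\log2-\epsilon)-C\big]\qquad(N\ge N_0,\ t\ge t_0).
\end{equation}

Let $V$ and $V'$ be observations of $\sA\bX$ at signal-to-noise ratios $4^{t+\ell}$ and $4^t$, where $V'$ is obtained from $V$ by rescaling and adding noise. Since $\bW^{[t]}$ is a function of $\bX$,
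\[
f(\sA,4^{t+\ell})-f(\sA,4^t)=I(\bX;V|V')\ge I(\bX;V|V',\bW^{[t]})=f^{[t]}(\sA,4^\ell)-f^{[t]}(\sA,1).
\]
Here $f^{[t]}(\sA,1)\le NI^{[t]}(1)\le N/8$. Sum over $t=t_0,t_0+\ell,\dots$ and use \eqref{eq:window}. For $N\ge N_0$ and $q\ge2^{t_0}$, we get
\[
\frac1Nf(\sA,q^2)\ge\Big\lfloor\frac{\log_2q-t_0}\ell\Big\rfloor\big[\ell(d\log2-\epsilon)-C\big].
\]
By \eqref{eq:reduce}, the upper limit of $\Delta(N,q)$ as $\min(N,q)\to\infty$ is at most $2(\epsilon+C/\ell)/\log2$. Let $\ell\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{remark}
If the RID does not exist, take $d=\underline d(X)$. The lower bound in \eqref{eq:Iasym} remains valid, and \eqref{eq:reduce} holds along any sequence of $q$ that attains the lower RID. So (a) holds along every such sequence.
\end{remark}

Part (b) needs both a hypothesis on the source and a change of the row order.

\begin{proposition}\label{prop:sharp}
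\begin{enumerate}
\item[(i)] There is a source with RID $\frac12$ such that $\lim_qd_{N,q}(i)=\frac12$ for every $N$, every $i$, and every order of the rows.
\item[(ii)] There is a scale-regular source with RID $\frac12$ such that, in the row order of \cite{HA}, the limits $\lim_qd_{N,q}(i)$ exist and have average distance at least $1/100$ from $\{0,1\}$, for every $N\ge2$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{app:sharp}.
\end{proof}

\subsection{RID-Preserving Matrices}
In \cite{HA}, a family of matrices is called RID-preserving if its measurements retain all but $o(N)$ of the RID of $\bX$. This requires a measurement rate of at least $d(X)$. The matrices $\sA_{N,R}$ attain that rate for every scale-regular source, if the RID of the measurements is read as the lower RID. They are also nearly optimal at each finite resolution for every source.

\begin{proposition}
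Let $R\in(0,1)$.
\begin{enumerate}
\item[(i)] If $X$ is scale-regular, then $\underline d(\sA_{N,R}\bX)=N\min(R,d(X))+o(N)$.
\item[(ii)] For every source and every $b>0$,
\[
f(\sA_{N,R},b)\ge\sup_{\sA}f(\sA,b)-\tfrac N2\log2-o(N),
\]
where $\sA$ ranges over all $\lfloor RN\rfloor\times N$ matrices with orthonormal rows. Thus the loss is at most half a bit per sample.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), sum $d_{N,q}(i)$ over $i\le RN$ and apply Theorem \ref{thm:main}(b).

For (ii), estimating $\sA\bX$ by its rescaled observation at signal-to-noise ratio $r$ gives squared error at most $RN/r$. The I-MMSE relation, truncation and \eqref{eq:D} then give
\[
f(\sA,b)\le f(\sA,ub)+\tfrac{RN}2\log\tfrac1u\le N\big[I_X(ub)+\tfrac12D(R\|u)+\tfrac12\log2\big].
\]
Minimize over $u$ and apply Proposition \ref{prop:address}.
\end{proof}

\section{Applications in Compressed Sensing}
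Let $X$ have finite variance. Measure $\bX$ with an $R$-random set $S$ of the nonconstant rows of $\bH_N$, and let
\[
\mathcal M_N(R,b)=\tfrac1N\,\E_S\mmse(\bX|Z_S)
\]
be the least mean-square error per sample.

\begin{theorem}\label{thm:mmse}
Let $R\in(0,1)$.
\begin{enumerate}
\item[(a)] Suppose that $\Phi(\cdot,b)$ is differentiable at $R$, as it is for all but countably many $R$. Then \eqref{eq:Phi} has a unique minimizer $u$, and
\[
\lim_{N\to\infty}\mathcal M_N(R,b)=\mmse(X|\sqrt{ub}\,X+G).
\]
\item[(b)] Suppose that $X$ has RID $d$. If $R>d$, then $\limsup_N\mathcal M_N(R,b)\le b^{-1+o(1)}$ as $b\to\infty$. If $R<d$, then $\inf_b\liminf_N\mathcal M_N(R,b)>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The function $\Phi(\cdot,b)$ is concave, being a limit of concave functions. Let $p$ be its derivative at $R$, and let $u$ be a minimizer. The function $I_X(ub)+\frac12D(\cdot\|u)$ touches $\Phi(\cdot,b)$ from above at $R$. Hence $e^{2p}=\frac{R(1-u)}{u(1-R)}$, which determines $u$.

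By orthogonality, $\mmse(\bX|Z_S)=\sum_i\mmse(Y_i|Z_S)$. Lemma \ref{lem:row} in Appendix \ref{app:formula} gives the limiting error of a measured row and of an unmeasured row. It yields
\[
b\,\mathcal M_N(R,b)\to R(1-e^{-2p})+(1-R)(e^{2p}-1)=\frac{R-u}{u(1-u)}.
\]
By the I-MMSE relation, the first-order condition in \eqref{eq:Phi} says that this equals $b\mmse(X|\sqrt{ub}\,X+G)$.

(b) The error $\mathcal M_N$ is nonincreasing in $R$ and in $b$. For each $b\ge2$, choose a point of differentiability $R'$ between $R$ and $(R+d)/2$, with minimizer $u$. By \eqref{eq:D},
\begin{equation}\label{eq:u}
I_X(ub)+\tfrac{R'}2\log\tfrac1u\le\Phi(R',b)+\tfrac12\log2 .
\end{equation}

If $R>d$, use $\Phi(R',b)\le I_X(b)$ and \eqref{eq:Iasym} to get $(R'-d)\log(1/u)\le o(\log b)$. The limit in (a) at $R'$ is then at most $1/(ub)=b^{-1+o(1)}$.

If $R<d$, evaluate \eqref{eq:Phi} at $1/b$ to get $\Phi(R',b)\le I_X(1)+\frac{R'}2\log b+\frac12\log2$. Then \eqref{eq:u} gives $I_X(ub)\le\frac{R'}2\log(ub)+I_X(1)+\log2$. Since $R'\le(R+d)/2<d$, this bounds $ub$ independently of $b$. As $X$ is not constant, the limit in (a) at $R'$ stays bounded away from zero.
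\end{proof}

In particular, noiseless measurements at any rate above $d(X)$ allow recovery with vanishing mean-square error, whether or not the source is singular.

\section{Conclusion}
We proved that a single explicit order of the Hadamard rows polarizes the RID of every i.i.d.\ source, and that the order of limits is immaterial for scale-regular sources. We also determined the limiting mutual information and mean-square error of randomly subsampled Hadamard matrices. Because the proof uses compactness, it gives no speed of polarization, whereas \cite{HA} gives a fast one for nonsingular sources. Theorem \ref{thm:mmse} concerns random rows and the Bayes estimator. We have not proved its analogue for the address order, and we give no efficient decoder.

\appendices
\section{Proofs of Lemma \ref{lem:quant} and Proposition \ref{prop:regular}}\label{app:rid}
\begin{proof}[Proof of Lemma \ref{lem:quant}]
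Let $Q=\lfloor qU\rfloor$ and $O=qU+G$. Each integer $Q_i-\lfloor O_i\rfloor$ has absolute value at most $|G_i|+1$. Its second moment is thus at most $4$, so its entropy is at most an absolute constant $C_0\ge1$. Hence
\[
H(Q|V)=I(Q;O|V)+H(Q|O,V)\le I(U;O|V)+C_0m.
\]
Conversely, given $Q$ and $V$, each $qU_i$ has variance at most $1/4$. Therefore $I(U;O|V)\le H(Q|V)+I(U;O|Q,V)\le H(Q|V)+m/8$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
Conditioning on the label of a finite mixture changes $H(\qu Xq)$ by a bounded amount and cannot increase $\Gamma(t,j)$. So finite mixtures of scale-regular distributions are scale-regular.

Consider the conditional law of the next $j$ binary digits given $\qu X{2^t}$. If $X$ is discrete, it approaches a point mass almost surely as $t\to\infty$. If $X$ is absolutely continuous, it tends to the uniform law almost surely, by Lebesgue's differentiation theorem. By bounded convergence, $\Gamma(t,j)$ tends to $0$ or to $j\log2$, respectively. This covers nonsingular distributions.

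For a self-similar $X$, stop the defining series when $|r_1\cdots r_k|$ first becomes at most $2^{-t}$. Then $X=a+rX'$, where $X'$ is a copy of the bounded variable $X$, independent of $(a,r)$, and $2^t|r|$ is bounded above and below by positive constants. Conditioning on $(a,r)$ gives
\[
\Gamma(t,j)\ge H(\qu X{2^{t+j}}|a,r)-H(\qu X{2^t}|a,r)\ge H(\qu X{2^j})-C,
\]
with $C$ independent of $t$ and $j$. Thus $H(\qu X{2^j})-C$ is superadditive in $j$, so the RID exists. The same inequality gives scale-regularity.

Finally, suppose that the digits in base $\beta$ are stationary with entropy rate $\kappa$. Then $d(X)=\kappa/\log\beta$, and any $s$ consecutive digits have entropy at least $s\kappa$ given the preceding ones. Passing to base two costs a bounded additive error.
\end{proof}

\section{Proof of Lemma \ref{lem:approx}}\label{app:approx}
For truncation, let $B=\lfloor X\rfloor\mathbf 1\{|\lfloor X\rfloor|>t\}$ and $X'=X-B$. Then $X'$ is bounded, and $H(B)\le\epsilon$ for large $t$ because $H(\lfloor X\rfloor)<\infty$. For either $X$ or $X'$, adding $B$ to the side information lowers $f(\sA,b)$ by an amount in $[0,NH(B)]$. The two resulting values are equal.

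For continuity, write $G=G_1+G_2$ with independent Gaussian vectors of variances $1-\eta$ and $\eta$ per coordinate. Since $U+G=(U'+G_1)+(U-U'+G_2)$, data processing and the independence of the noises give
\[
I(U;U+G)\le I(U';U'+G_1)+I(U-U';U-U'+G_2)\le\frac{I(U';U'+G)}{1-\eta}+\frac{\E\|U-U'\|^2}{2\eta}.
\]
The last step uses the I-MMSE relation. Optimize over $\eta\in(0,1)$, and then exchange $U$ and $U'$.

\section{Proof of Theorem \ref{thm:formula}}\label{app:formula}
Truncation changes both $F_n$ and $\Phi$ by at most $\epsilon$. We therefore assume throughout this appendix that $X$ has variance $\sigma^2<\infty$.

Several ideas below come from earlier work. Adding one measurement at a time follows \cite{RP}. Deducing Gaussianity from a doubling step follows \cite{GN}, and is related to the conditional central limit theorem of \cite{ma}. The combination of symmetry and sharp thresholds comes from \cite{RM}. The use of concavity to identify a limit from a Hamilton--Jacobi equation is in the spirit of \cite{CMX}.

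\subsection{The Upper Bound}
Consider a scalar $U$ of finite variance with side information $V$. Put $\iota(s)=I(U;\sqrt sU+G|V)$ and $\mathcal E(s)=\mmse(U|\sqrt sU+G,V)$. We claim that, for $0<u<1$,
\begin{equation}\label{eq:scalar}
R\,\iota(b)\le\iota(ub)+\tfrac12D(R\|u).
\end{equation}
This is trivial if $U$ is a function of $V$, so assume $\mathcal E>0$.

An observation at ratio $s>r$ is equivalent to two observations with independent noises at ratios $r$ and $s-r$. Estimating the residual of the first linearly from the second gives $\mathcal E(s)\le\mathcal E(r)/(1+(s-r)\mathcal E(r))$. So $1/\mathcal E(s)-s$ is positive and nondecreasing; this is the single-crossing property of \cite{GWSV}. Let $\gamma$ be its value at $s=ub$. Then $\mathcal E(s)\le1/(\gamma+s)$ for $s\ge ub$, and the reverse inequality holds for $s\le ub$. Integration gives
\[
R\,\iota(b)-\iota(ub)\le\tfrac R2\log x+\tfrac{1-R}2\log y,\qquad x=\frac{\gamma+b}{\gamma+ub},\quad y=\frac\gamma{\gamma+ub}.
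\]
Since $ux+(1-u)y=1$, the right side equals $\frac12D(R\|u)-\frac12D(R\|ux)$. This proves \eqref{eq:scalar}.

Now $NF_n(R,b)$ is the information obtained when each $Z_i$ is independently erased with probability $1-R$. Replace these channels, one at a time, by the unerased channels $\sqrt{ub}\,Y_i+G_i$. At each step, apply \eqref{eq:scalar} with $U=Y_i$ and with $V$ consisting of $\bW$ and the other current outputs. By the chain rule, the step loses at most $\frac12D(R\|u)$. The final information is $NI_X(ub)$. Hence $F_n\le\Phi$.

\subsection{Doubling}
Let $n\ge2$ and fix a nonzero row index $i$. For $T\subseteq\mathbb F_2^n\setminus\{0,i\}$, define
\begin{align*}
c(T)&=I(Y_i;Z_i|Z_T,\bW),& g(T)&=I(Z_i+Z_i';Z_i-Z_i'\,|\,Z_T,\bW,Z_T',\bW'),\\
v(T)&=\mmse(Y_i|Z_T,\bW),&\tilde v(T)&=\mmse(Y_i|Z_i,Z_T,\bW).
\end{align*}
Primes denote an independent copy, with the same set $T$. Let $T_\rho$ be a $\rho$-random subset of $\mathbb F_2^n\setminus\{0,i\}$.

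An invertible linear map of the row indices amounts to a permutation of the i.i.d.\ pairs $(X_j,W_j)$. So the joint law of these four quantities at $T_\rho$ does not depend on $i$. Moreover, $c$ is invariant under the stabilizer of $i$ in $GL_n(\mathbb F_2)$, and this stabilizer is transitive on $\mathbb F_2^n\setminus\{0,i\}$.

Let $\widetilde F_n(\rho,b)=\frac1{N-1}\E f(S)$, where $S$ is a $\rho$-random set of nonzero indices. By \eqref{eq:incr} and the I-MMSE relation,
\begin{equation}\label{eq:deriv}
|F_n-\widetilde F_n|\le M/N,\qquad\partial_\rho\widetilde F_n=\E c(T_\rho),\qquad\partial_b\widetilde F_n=\tfrac\rho2\,\E\tilde v(T_\rho).
\end{equation}
We omit $b$ from the notation while it is fixed.

\begin{lemma}\label{lem:double}
We have $F_{n+1}(R)\ge F_n(R)$ for all $n\ge0$. For $n\ge2$ and $0\le\theta\le R(1-R)$,
\[
\frac{2N}{N-1}F_{n+1}(R)\ge\widetilde F_n(R-\theta)+\widetilde F_n(R+\theta)+\frac12\int_{R-\theta}^{R+\theta}\E g(T_\rho)\,d\rho .
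\]
\end{lemma}
\begin{proof}
The $2N$ noisy outputs at the next length are $Z_i^\pm=(Z_i\pm Z_i')/\sqrt2$. Independently for each $i$, observe both with probability $R-\theta_i$, only $Z_i^+$ with probability $\theta_i$, only $Z_i^-$ with probability $\theta_i$, and neither otherwise. The expected information is affine in each $\theta_i$, and its slope is nonnegative by submodularity. It equals $2NF_n(R)$ when all $\theta_i=0$, and $2NF_{n+1}(R)$ when all $\theta_i=R(1-R)$. This proves the first assertion.

For the second, set all $\theta_i=\theta$ and discard the pair $i=0$. The expected information is then at most $2NF_{n+1}(R)$. Realize the selection with independent uniform labels $\lambda_i\in[0,1]$. Observe both outputs if $\lambda_i\le R-\theta$, and one chosen by a fair coin if $R-\theta<\lambda_i\le R+\theta$.

Expand the information by the chain rule, in increasing order of the labels. In the entropy term for pair $i$, enlarge the conditioning to $(Z_T,\bW,Z_T',\bW')$, where $T=\{j\ne0:\lambda_j<\lambda_i\}$. This can only decrease the term. Given $\lambda_i=\rho$, the set $T$ is distributed as $T_\rho$.

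A fully observed pair now contributes $2c(T)$. The two conditional entropies of $Z_i^+$ and $Z_i^-$ sum to $2h(Z_i|Z_T,\bW)+g(T)$. So a half-observed pair contributes $c(T)+\frac12g(T)$ on average. The total is
\[
(N-1)\Big[2\int_0^{R-\theta}\E c(T_\rho)\,d\rho+\int_{R-\theta}^{R+\theta}\E\big(c(T_\rho)+\tfrac12g(T_\rho)\big)\,d\rho\Big],
\]
and \eqref{eq:deriv} completes the proof.
\end{proof}

It follows that $F=\lim F_n=\lim\widetilde F_n$ exists. It is concave in each variable, it is locally Lipschitz on $[0,1]\times[0,\infty)$ by \eqref{eq:deriv}, and $F(1,b)=I_X(b)$.

\subsection{A New Row Is Conditionally Gaussian}
\begin{lemma}\label{lem:gauss}
Fix the source and $b>0$. For every $\epsilon>0$ there is $\delta>0$ such that, for all $n$ and $T$, the inequality $g(T)\le\delta$ implies
\[
\big|b\,v(T)-(e^{2c(T)}-1)\big|\le\epsilon,\qquad\big|b\,\tilde v(T)-(1-e^{-2c(T)})\big|\le\epsilon .
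\]
\end{lemma}
\begin{proof}
The variables $Y_i^2$, over all $n$ and $i\ne0$, are uniformly integrable. Indeed, split $X$ into a bounded part and a part of small variance. Since the row sums to zero, the first part contributes a variable with uniformly bounded fourth moment. The second contributes one with uniformly small second moment. By de la Vall\'ee Poussin's criterion, $\sup\E\psi(Y_i)<\infty$ for some continuous $\psi\ge0$ with $\psi(y)/y^2\to\infty$ as $|y|\to\infty$.

Suppose that the lemma fails along a sequence of pairs $(n,T)$ with $g(T)\to0$. Let $\mu_l$ be the conditional law of $Y_i$ given $(Z_T,\bW)$ for the $l$-th pair. This is a random element of the quadratic Wasserstein space. The sets $\{\mu:\int\psi\,d\mu\le t\}$ are compact in that space, so the laws of the $\mu_l$ are tight. By passing to a subsequence and using Skorokhod's representation, we may assume that $\mu_l\to\mu$ almost surely.

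The quantity $g(T)$ is the expectation of a mutual information determined by $\mu_l$ and an independent copy $\mu_l'$. Mutual information is lower semicontinuous under weak convergence, so Fatou's lemma applies. It shows that, for almost every independent pair $(\mu,\mu')$, the noisy observations of independent samples from $\mu$ and $\mu'$ have independent sum and difference. By the Kac--Bernstein theorem, these observations are Gaussian with equal variances. Dividing characteristic functions by that of the noise shows that $\mu$ is Gaussian, possibly degenerate. Its variance equals that of an independent copy, so it is almost surely a constant $v_*$.

The quantities $v(T)$, $c(T)$ and $\tilde v(T)$ are the expectations of three functionals of $\mu_l$: its variance, its mutual information at ratio $b$, and its MMSE at ratio $b$. The first is Wasserstein-continuous, and so is the second by Lemma \ref{lem:approx}. The third is also continuous, by the I-MMSE relation: when concave functions converge to a differentiable function, their derivatives converge.

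All three functionals are bounded by a constant times $\int y^2\,d\mu_l$, which is uniformly integrable. Therefore
\[
v(T)\to v_*,\qquad c(T)\to\tfrac12\log(1+bv_*),\qquad\tilde v(T)\to\frac{v_*}{1+bv_*}.
\]
Both differences in the statement tend to zero, a contradiction.
\end{proof}

\begin{lemma}\label{lem:row}
Suppose that $F(\cdot,b)$ has derivative $p$ at $R\in(0,1)$. Then, as $n\to\infty$,
\[
b\,\E v(T_R)\to e^{2p}-1,\qquad b\,\E\tilde v(T_R)\to1-e^{-2p}.
\]
Consequently, at every interior point where both partial derivatives of $F$ exist,
\begin{equation}\label{eq:HJ}
b\,\partial_bF=\tfrac R2\big(1-e^{-2\partial_RF}\big).
\end{equation}
\end{lemma}
\begin{proof}
For each $x$, the family $\{T:c(T)\le x\}$ is increasing and has a transitive symmetry group. Let $\pi_x(\rho)$ be the probability that $T_\rho$ belongs to it. The sharp threshold theorem gives $\int_0^1\pi_x(1-\pi_x)\,d\rho\to0$ as $n\to\infty$, uniformly in $x$. Comparing $c(T_\rho)$ with an independent copy, we obtain
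\begin{equation}\label{eq:conc}
\int_0^1\E\big|c(T_\rho)-\E c(T_\rho)\big|\,d\rho\le2\int_0^M\!\!\int_0^1\pi_x(1-\pi_x)\,d\rho\,dx\longrightarrow0 .
\end{equation}

Let $\rho$ be uniform on $[R-\theta,R+\theta]$, and let $n\to\infty$ and then $\theta\to0$. By Lemma \ref{lem:double} and differentiability at $R$,
\[
\limsup_n\E g(T_\rho)\le\frac{2F(R)-F(R-\theta)-F(R+\theta)}\theta\longrightarrow0 .
\]
By concavity, $\partial_\rho\widetilde F_n$ lies between the difference quotients of $\widetilde F_n$ on $[R+\theta,R+2\theta]$ and on $[R-2\theta,R-\theta]$. Both quotients tend to $p$. With \eqref{eq:deriv} and \eqref{eq:conc}, this shows that $c(T_\rho)\to p$ in probability.

Lemma \ref{lem:gauss} now gives $b\,v(T_\rho)\to e^{2p}-1$ and $b\,\tilde v(T_\rho)\to1-e^{-2p}$ in probability. Since $v,\tilde v\le\sigma^2$, the convergence also holds in mean.

As functions of a fixed $\rho$, both $\E v(T_\rho)$ and $\E\tilde v(T_\rho)$ are nonincreasing. Their values at $R$ therefore lie between their averages over $[R,R+\theta]$ and over $[R-\theta,R]$. This proves the two limits. Equation \eqref{eq:HJ} follows from \eqref{eq:deriv} and concavity in $b$.
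\end{proof}

\subsection{The Lower Bound}
Fix $R_0\in(0,1)$, $b_0>0$ and $\eta>0$. On $[R_0,1]\times[0,1]$, define
\[
\Psi(R,u)=F(R,ub_0)+\Lambda(R,u)-\eta\sqrt{R-R_0},\qquad\Lambda(R,u)=\tfrac R2\,D(R_0/R\,\|\,u).
\]
This function is lower semicontinuous, so it attains its minimum. It is infinite if $u=0$, or if $u=1$ and $R>R_0$.

The minimum is not on the edge $R=R_0$. From a point with $0<u<1$, increase $R$ by $s$ and keep $u$ fixed. From the point with $u=1$, move to $(R_0+s,R_0/(R_0+s))$. In both cases $\Psi$ changes by $O(s\log(1/s))-\eta\sqrt s$, which is negative for small $s$.

Suppose that the minimum is at an interior point. If a concave function plus a differentiable function has a local minimum, then the concave function is differentiable there. So both partial derivatives of $F$ exist at $(R,b)$, where $b=ub_0$, and
\[
\partial_RF>-\partial_R\Lambda,\qquad b\,\partial_bF=-u\,\partial_u\Lambda .
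\]
Direct differentiation gives
\[
e^{2\partial_R\Lambda}=\frac{R-R_0}{R(1-u)},\qquad-u\,\partial_u\Lambda=\frac12\Big(R-\frac{R-R_0}{1-u}\Big)=\frac R2\big(1-e^{2\partial_R\Lambda}\big).
\]
Comparison with \eqref{eq:HJ} yields $\partial_RF=-\partial_R\Lambda$, a contradiction.

The minimum is therefore at a point $(1,u)$ with $0<u<1$. It follows that
\[
F(R_0,b_0)=\Psi(R_0,1)\ge\Psi(1,u)\ge I_X(ub_0)+\tfrac12D(R_0\|u)-\eta\ge\Phi(R_0,b_0)-\eta .
\]
Letting $\eta\to0$ proves $F=\Phi$.

\subsection{Uniformity}
For a source with $X\in[0,1]$, the values of $F_n$ and $\Phi$ depend only on the law $\nu$ of the conditional distribution of $X$ given $W$. These laws form a weakly compact space.

The value $F_n(R,b)$ is the integral against $\nu^{\otimes N}$ of a function of $N$ distributions on $[0,1]$. That function is continuous by Lemma \ref{lem:approx}. So $F_n(R,b)$ is continuous in $\nu$, and the same holds for each $I_X(ub)$. Thus $\Phi-F_n$ is upper semicontinuous in $\nu$ and decreases pointwise to zero. For each $\epsilon>0$, the nested compact sets $\{\nu:\Phi-F_n\ge\epsilon\}$ have empty intersection, so one of them is empty. This completes the proof of Theorem \ref{thm:formula}.

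\section{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}
We use long independent blocks of digits, a standard device in the dimension theory of sumsets. Let $\tau_s=1+\dots+s$ and
\[
X=\sum_{s\ge1}16^{-\tau_s}\xi_s,\qquad\text{with independent }\xi_s\in\{0,\dots,16^s-1\}.
\]
Fix $N$ and a set $T$ of rows. Let $\zeta_s$ be the integer vector obtained by applying $\sqrt N\bH_N[T]$ to the $N$ copies of $\xi_s$, and let $U_s=\sum_{r\le s}16^{-\tau_r}\zeta_r$.

For $q=16^{\tau_s}$, the vectors $U_s$ and $\qu{Y_T}q$ determine each other up to a number of possibilities that depends only on $N$. Also, $U_s$ determines $\zeta_s$ modulo $16^s$, hence up to $(2N)^N$ possibilities. Recovering $\zeta_s,\zeta_{s-1},\dots$ in turn gives
\begin{equation}\label{eq:blocks}
H(\qu{Y_T}q)=\sum_{r\le s}H(\zeta_r)+O_N(s).
\end{equation}
Since $s=o(\tau_s)$ and $\tau_{s+1}/\tau_s\to1$, this formula determines the RID $d(Y_T)$.

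(i) Let $\xi_s$ be uniform on $\{0,\dots,4^s-1\}$. Each coordinate of $\zeta_s$ has entropy at most $s\log4+\log2N$. All $N$ rows together have entropy $Ns\log4$. By subadditivity, $H(\zeta_s)=|T|s\log4+O_N(1)$. Thus $d(Y_T)=|T|/2$ for every $T$, which proves (i).

(ii) For odd $s$, let a fair coin decide whether $\xi_s$ is zero or uniform on $\{0,\dots,16^s-1\}$. For even $s$, let the $s$ hexadecimal digits of $\xi_s$ be independent and uniform on $\{0,1,2,3\}$. By \eqref{eq:blocks} with $N=1$, the RID is $\frac12$. Given the coins, all digits are independent, and each has average conditional entropy $\log4$. Hence $\Gamma(t,j)\ge\frac j2\log2-O(1)$, and $X$ is scale-regular.

Given the $N$ coins of a block, $\zeta_s$ has the form $\sum_{l<s}16^lV_l$ with i.i.d.\ vectors $V_l$. The entropy of such a sum is subadditive in $s$. So $H(\zeta_s)/(s\log16)$ has a limit $\alpha(T)$ along odd $s$ and a limit $\beta(T)$ along even $s$.

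Let $\alpha_i,\beta_i\in[0,1]$ be the increments of these limits when row $i$ is added to its predecessors. By \eqref{eq:blocks}, $d_{N,q}(i)\to(\alpha_i+\beta_i)/2$. The distance of this number from $\{0,1\}$ is at least $|\alpha_i-\beta_i|/2$.

In the order of \cite{HA}, the first $N/2$ outputs are an invertible transform of the sums of $N/2$ disjoint pairs of samples. In an odd block, at least one member of a pair is uniform with probability $3/4$. In an even block, each digit of the sum of a pair takes seven values. Therefore
\[
\frac1N\sum_{i=1}^N\frac{|\alpha_i-\beta_i|}2\ge\frac1{2N}\sum_{i\le N/2}(\alpha_i-\beta_i)\ge\frac14\Big(\frac34-\frac{\log7}{\log16}\Big)>\frac1{100},
\]
which proves (ii).

In both examples, the blocks after the $s$-th are independent of $U_s$. Conditioning on the exact values $Y_1^{i-1}$, as in \cite{HA}, therefore changes the conditional entropies at $q=16^{\tau_s}$ by only $O_N(1)$, and gives the same limits.

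\end{document}
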